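# Separating $b$-quark and gluon jets with the radiation of the untagged $b$-quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompt $b$-jets are separated from gluon jets containing a $b\bar b$ pair when only one $b$-hadron is tagged. The problem is solved in an angular-ordered QCD cascade that includes all flavour-changing splittings. The optimal discriminator counts radiation off the tagged line and radiation off its neighbouring branches with opposite signs. Combinations of fragmentation fraction, girth and multiplicity cuts cannot do this, nor can taggers built on the primary Lund plane, and their exact performance ceiling is derived. The gain over this ceiling is obtained in closed form at double-logarithmic accuracy. At asymptotic momenta the optimal rejection grows linearly with the jet momentum, up to logarithms, while the ceiling grows more slowly than any power.

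## I. INTRODUCTION

Many LHC measurements select events by counting $b$-tagged jets. An example is $t\bar tH$ production with $H\to b\bar b$, where every tag is meant to signal a $b$-quark from the hard process. A gluon that splits into a $b\bar b$ pair inside one jet also produces a tag. If the second decay vertex is missed, such a $b\bar b$-jet has to be recognised from its radiation pattern.

ATLAS approached this problem with a multivariate analysis [1]. Gonçalves, Krauss and Linten [2] studied the energy fraction $x_E$ of the tagged hadron, the girth and the track multiplicity. In particle-level simulations they found that linear cuts on pairs of these observables improve on single observables, especially if the pair contains $x_E$, and that the rejection rises with the jet momentum. Later work has used flavour-tagged subjets [3] and neural networks with a dedicated $b\bar b$ class [4, 5]. These studies do not determine how much rejection the radiation pattern allows, or what limits the observables in use.

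More is known about light quark and gluon jets. There the number of primary emissions is optimal at leading-logarithmic accuracy [6, 7]. Dreyer, Soyez and Takacs [8] constructed the single-logarithmic likelihood ratio on the Lund declustering tree [9], an approach related to shower deconstruction [10], and evaluated it numerically. Recent studies of the limits of tagging, and of what the primary Lund plane omits, are also numerical [11, 12]. An analytic treatment exists for $H\to b\bar b$ against $g\to b\bar b$, with both quarks identified [13].

This letter adapts the recursion of Ref. [8] to jets with one tagged $b$-hadron. The new results concern its performance:

- An exact ceiling is found for a class of taggers that contains the discriminators of Ref. [2] and every function of the primary Lund plane.
- The gain of the optimal tagger over this ceiling is calculated. In contrast to quark–gluon tagging, it is already present at leading-logarithmic accuracy.
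- The optimal rejection is shown to grow like $p_\perp^JR/m_b$, with upper and lower bounds that match up to logarithms. The ceiling grows more slowly than any power of $p_\perp^J$.

All statements refer to the parton cascade defined in Section II, and no simulation is reported. The discriminator and the ceiling are derived in Section III, the efficiencies follow in Section IV, and Section V contains the summary.

## II. SHAPING $b\bar b$-JETS: RADIATION PATTERN AND OBSERVABLES

Consider a jet declustered from large to small angles along the tagged hadron [14]. In a $b$-jet the tagged line radiates with colour charge $C_F=4/3$. Every branch leaving it is a gluon and radiates with $C_A=3$. A $b\bar b$-jet differs in two ways. Before the splitting the tagged line is a gluon, so it radiates *more*. The branch produced in the splitting is a quark, so it radiates *less*. The total multiplicity adds these two effects, although they point in opposite directions.

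**The cascade.** A line has flavour $a\in\{g,q\}$ and scale $\ell=\ln(p\theta/m_b)$. Here $p$ is the momentum with which the line was created and $\theta$ is the current angle. The primary line of a jet of radius $R$ starts at

$$L=\ln\frac{p_\perp^JR}{m_b}.$$

As $\ell$ decreases to zero, a line branches with probability

$$dP=K_{aa'}(z)\,d\mu_\ell(z)\,d\ell,\qquad d\mu_\ell(z)=\bar\alpha(\ell+\ln z)\,dz,\qquad e^{-\ell}<z<\tfrac12. \tag{1}$$

The harder daughter, of flavour $a'$, continues the line. The softer daughter has momentum fraction $z$ and starts an independent *side tree* at scale $\sigma=\ell+\ln z$. It is a gluon if $a'=a$ and a quark otherwise. With five flavours the splitting functions are

$$K_{qq}=C_F\frac{1+(1-z)^2}{z},\quad K_{qg}=C_F\frac{1+z^2}{1-z},\quad K_{gg}=2C_A\frac{(1-z+z^2)^2}{z(1-z)},\quad K_{gq}=5\left[z^2+(1-z)^2\right]. \tag{2}$$

The one-loop coupling is $\bar\alpha(\sigma)=\alpha_s(m_be^\sigma)/\pi=c_0/(\sigma+\sigma_0)$, with $c_0=6/23$ and $\sigma_0>0$.

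This is the collinear cascade of Ref. [8], except that the energy loss of the harder daughter is neglected in the cutoff and in the coupling. The quark mass enters as a sharp cutoff $k_t>m_b$ on all branchings, including $g\to b\bar b$. The dead cone and the $b$-hadron decays lie below this resolution.

**The samples.** Let $P_a^\ell$ be the distribution of the tree started by flavour $a$ at scale $\ell$, with all flavour labels removed. The tagged quark is required to end the primary line, in the spirit of Ref. [15]. This holds for every jet with $x_E>1/2$. The two samples are:

- $P_1$, the $b$-jets: quark jets whose primary line never changes flavour. This condition has probability $e^{-V}$.
- $P_2$, the $b\bar b$-jets: gluon jets whose primary line ends as a $b$ or $\bar b$. By flavour symmetry this is $P_g^L$ conditioned on the line ending as any quark. The latter condition has probability $Z$.

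Further heavy-quark pairs are not vetoed in either sample.

**The observables.** Let $(\ell_i,z_i)$, $i=1,\dots,N$, be the primary branchings, and let $n_i$ be the number of final partons in the $i$-th side tree. The fragmentation fraction is $x_E=\prod_i(1-z_i)$. For strongly ordered angles the girth is fixed by the primary branchings and their azimuths, which are uniform in both samples. The track multiplicity is represented by $n=1+\sum_in_i$.

A tagger accepts a tree as a $b$-jet with probability $T$. Its efficiency and mistag rate are $\epsilon_1=E_1[T]$ and $\epsilon_2=E_2[T]$, where $E_j$ is the average over $P_j$.

A tagger is called *conventional* if it depends only on the primary branchings and the $n_i$, and does not increase when any $n_i$ increases. The dependence on the primary branchings is arbitrary. The class therefore contains any network acting on the primary Lund plane. It also contains all cuts on $x_E$, girth and $n$ in which, as in Ref. [2], more tracks count as evidence for a second $b$-hadron.

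**Elementary bounds.** For $0<z<1/2$, Eq. (2) gives

$$1\le zK_{qq}\le\tfrac83,\qquad zK_{gg}\le\tfrac{27}4,\qquad K_{qg}\le\tfrac{10}3,\qquad \tfrac52\le K_{gq}\le5,\qquad zK_{gq}\le\tfrac54, \tag{3}$$

$$K_{qg}\le K_{qq}\le\tfrac49K_{gg}. \tag{4}$$

The last inequality follows from $\frac49K_{gg}-K_{qq}=4z(2-u+2u^2)/(3u)$, with $u=1-z$.

Define $\Gamma_{aa'}(\ell)=\int K_{aa'}\,d\mu_\ell$ and $\Gamma_a=\Gamma_{ag}+\Gamma_{aq}$. For $\ell>\ln2$ define also

$$\nu(\ell)=\int\frac{d\mu_\ell}{z}=c_0\ln\frac{\ell-\ln2+\sigma_0}{\sigma_0}.$$

Then, for $L\ge1$ and with $C$ denoting constants independent of $L$,

$$\Gamma_g\le8\nu,\qquad e^V\le CL^{0.27},\qquad Z\ge1/C. \tag{5}$$

The first bound follows from Eq. (3). For the second, $V=\int_0^L\Gamma_{qg}\,d\ell\le\nu(L)\int_0^{1/2}K_{qg}\,dz$, and $c_0C_F(2\ln2-\frac58)<0.27$. For the third, a line of either flavour at $\ell=1$ has a fixed positive probability of ending as a quark.

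## III. ANALYSIS

The discriminator is computed recursively, starting from the softest side trees. For a line that starts at scale $\ell$ and branches at $\ell_1>\dots>\ell_N$, define the matrix

$$M=U(\ell,\ell_1)\,K^{(1)}\,U(\ell_1,\ell_2)\cdots K^{(N)}\,U(\ell_N,0), \tag{6}$$

$$K^{(i)}=\begin{pmatrix}K_{gg}(z_i)&\rho_iK_{gq}(z_i)\\ \rho_iK_{qg}(z_i)&K_{qq}(z_i)\end{pmatrix},\qquad U(\ell,\ell')=\mathrm{diag}\left(e^{-\int_{\ell'}^{\ell}\Gamma_g},\,e^{-\int_{\ell'}^{\ell}\Gamma_q}\right).$$

The number $\rho_i$ is obtained from the matrix of the $i$-th side tree as

$$\rho=\frac{M_{qg}+M_{qq}}{M_{gg}+M_{gq}}. \tag{7}$$

The matrix of the primary line gives the discriminator

$$\Lambda=\frac{M_{gq}}{Z\,e^{-\int_0^L\Gamma_{qq}}\prod_iK_{qq}(z_i)}. \tag{8}$$

It costs one matrix step per branching and needs no training. Let $\Lambda_0$ be the same expression with all $\rho_i$ set to one. A cut accepts jets below a threshold, with random tie-breaking. The rejections $1/\epsilon_2$ of the cuts on $\Lambda$ and $\Lambda_0$ at efficiency $\epsilon_1$ are denoted by $\mathcal R(\epsilon_1)$ and $\mathcal R_0(\epsilon_1)$.

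**Result 1.** *For every $L$ and every efficiency $\epsilon_1$, the largest rejection of any tagger is $\mathcal R(\epsilon_1)$, and the largest rejection of any conventional tagger is $\mathcal R_0(\epsilon_1)$.*

*Proof.* Use the reference measure $\prod_id\ell_i\,d\mu_{\ell_i}(z_i)\,dP_g^{\sigma_i}$, in which every side tree is started by a gluon. Assume that $\rho_i=dP_q^{\sigma_i}/dP_g^{\sigma_i}$.

A given flavour history of the line has a density made of three kinds of factors: no-branching probabilities, one kernel per branching, and one $\rho_i$ per quark side tree. Equation (6) sums these histories. Thus $M_{aa'}$ is the density for a line starting as $a$ to produce the tree and end as $a'$, and Eq. (7) equals $dP_q^\ell/dP_g^\ell$. Since $\sigma_i<\ell-\ln2$, the assumption follows by induction on the scale.

The density of $P_2$ is $M_{gq}/Z$ and that of $P_1$ is $e^{-\int\Gamma_{qq}}\prod_iK_{qq}(z_i)$. Hence $\Lambda=dP_2/dP_1$. The Neyman–Pearson lemma [16] states that a cut on the likelihood ratio minimises $\epsilon_2$ at fixed $\epsilon_1$, which proves the first claim.

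The second claim rests on the following fact: a quark tree and a gluon tree of equal scale can be generated together so that the quark tree never has more partons. Evolve both lines at once. While their flavours are $(q,g)$, use these moves:

1. With kernel $K_{qq}$, both lines branch, keep their flavours and receive identical gluon side trees.
2. With kernel $K_{qg}$, both lines branch and the quark line becomes a gluon. The first side tree is a quark and the second a gluon. They are generated together by induction on the scale.
3. With kernel $K_{gg}-K_{qq}-K_{qg}$, which is positive by Eq. (4), only the gluon line branches, and it keeps its flavour.
4. With kernel $K_{gq}$, only the gluon line branches, and it becomes a quark.

Once the flavours agree, the lines evolve identically. Each tree on its own follows Eq. (1), and the ordering of multiplicities holds by construction.

Now replace each quark side tree of a $b\bar b$-jet by its gluon partner. The primary branchings are unchanged and no $n_i$ decreases, so a conventional $T$ cannot increase. The modified sample has density $\Lambda_0$ relative to $P_1$. Therefore

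$$\epsilon_2\ge E_1[T\Lambda_0].$$

By the Neyman–Pearson lemma, the right-hand side is smallest for a cut on $\Lambda_0$. This cut ignores the side trees, so it is conventional and attains equality. ∎

A multiplicity cut thus adds nothing to an optimal use of the primary branchings. The side trees do carry information, but it has to be used with the opposite sign.

## IV. SINGLE $b$-TAGGING EFFICIENCY AND $b\bar b$ REJECTION

The size of the gain is first calculated in the double-logarithmic limit. The coupling is frozen, and $\bar\alpha\to0$ at fixed $\xi=\bar\alpha L^2$.

**Result 2.** *Take the double-logarithmic limit at fixed $\epsilon_2$. Then, up to terms that vanish as $\epsilon_2\to0$,*

$$\ln\frac1{\epsilon_2}=\frac{1-\epsilon_1}{2C_F\bar\alpha L}+\ln\frac23+\frac7{16}+D, \tag{9}$$

*where*

$$D=\begin{cases}0&\text{for a cut on }x_E,\\ \frac23\kappa_1\xi\simeq0.390\,\xi&\text{for the best conventional tagger},\\ \left(\frac23\kappa_1+\frac13\kappa_2\right)\xi\simeq0.646\,\xi&\text{for the cut on }\Lambda,\end{cases}$$

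*and*

$$\kappa_1=C_A-C_F-C_F\ln\frac{C_A}{C_F},\qquad\kappa_2=C_A\ln\frac{C_A}{C_F}-C_A+C_F.$$

*Proof.* In this limit $\int_0^\ell\Gamma_a\to C_a\bar\alpha\ell^2$, with $C_g=C_A$ and $C_q=C_F$, and the number of branchings stays of order one. A flavour change has probability $O(\bar\alpha L)\to0$ per line, and $Z\simeq\frac53\bar\alpha L$.

With probability tending to one, a $b\bar b$-jet therefore contains exactly one flavour change. It occurs at $\ell=yL$, with $y$ uniform on $(0,1)$. Its fraction $z$ has density $f(z)=3[z^2+(1-z)^2]$ on $(0,\frac12)$.

All other branchings have $z<e^{-\sqrt L}$, except with probability $O(\bar\alpha L^{3/2})\to0$. For them $K_{gg}/K_{qq}\to C_A/C_F$, and the off-diagonal entries in Eq. (6) become negligible. Equation (8) reduces to

$$\bar\alpha L\,\Lambda\to\frac{f(z)}{K_{qq}(z)}\,w,\qquad w=\left(\frac{C_A}{C_F}\right)^{n_{\rm out}-n_{\rm side}}e^{-(C_A-C_F)(A-B)}, \tag{10}$$

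with $A=\xi(1-y^2)$ and $B=\xi y^2$. Here $n_{\rm out}$ counts the primary branchings before the splitting, and $n_{\rm side}$ counts the branchings along the line of the untagged quark. For $\Lambda_0$, the terms $n_{\rm side}$ and $B$ are absent from $w$.

In $b\bar b$-jets the two counts are independent Poisson variables with means $(C_AA,\,C_FB)$. The factor $w$ is the likelihood ratio of this law to the one with means $(C_FA,\,C_AB)$. Let $\langle\cdot\rangle$ denote the average over the latter law and over $y$.

The ratio $f/K_{qq}$ increases with $z$. The cut $\bar\alpha L\Lambda<\eta$ is therefore equivalent to $z<z_*(w)$, with $z_*\le1/2$. The exact identity $1-\epsilon_1=E_2[\Lambda^{-1}\,\Theta(\bar\alpha L\Lambda-\eta)]$ then gives the full efficiency curve,

$$\epsilon_2=\Big\langle w\int_0^{z_*}f\,dz\Big\rangle,\qquad\frac{1-\epsilon_1}{\bar\alpha L}=\Big\langle\int_{z_*}^{1/2}K_{qq}\,dz\Big\rangle. \tag{11}$$

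The cut $1-x_E<z_*$ obeys the same equations with $w=1$, because at first order in $\bar\alpha L$ a finite energy loss comes from a single branching.

For $\eta\to0$ one has $z_*\simeq2C_F\eta/(3w)$. The limit can be taken inside the averages, since $wz_*\le C\eta$ and $|\ln(z_*/\eta)|\le C+|\ln w|$. This gives $\epsilon_2\simeq2C_F\eta$ and

$$\frac{1-\epsilon_1}{2C_F\bar\alpha L}\simeq\Big\langle\ln\frac1{2z_*}\Big\rangle-\frac7{16}\simeq\ln\frac3{2\epsilon_2}+\langle\ln w\rangle-\frac7{16}.$$

This is Eq. (9) with $D=-\langle\ln w\rangle=\kappa_1\langle A\rangle+\kappa_2\langle B\rangle$. Finally, $\langle A\rangle=2\xi/3$ and $\langle B\rangle=\xi/3$. ∎

Equation (10) shows that the best partner of $x_E$ involves a *difference* of two multiplicities. It raises the exponent $D$ by 65% over the conventional ceiling. Table I illustrates the size of the effect. Its entries are indicative only, since corrections of relative order $\ln(1/\epsilon_2)/L$ are not small at the LHC.

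| $p_\perp^J$ | $\xi$ | best conventional tagger | cut on $\Lambda$ |
|---|---|---|---|
| 250 GeV | 0.44 | 1.2 | 1.3 |
| 1 TeV | 0.93 | 1.4 | 1.8 |
| 3 TeV | 1.46 | 1.8 | 2.6 |

*Table I: The gain $e^D$ in rejection over a cut on $x_E$ at equal efficiency, from Eq. (9), for $\alpha_s=0.15$, $R=0.4$ and $m_b=4.8$ GeV.*

At high momenta the two classes obey different scaling laws. The following result uses the running coupling and allows any number of flavour changes.

**Result 3.** *Fix $0<\epsilon_1<1$ and let $\kappa=\ln(2/\epsilon_1)$. There is a constant $s$ such that, for all sufficiently large $L$,*

$$\frac1L\,\frac{p_\perp^JR}{m_b}\;\le\;\mathcal R(\epsilon_1)\;\le\;L^s\,\frac{p_\perp^JR}{m_b},\qquad\qquad\mathcal R_0(\epsilon_1)\le\exp\left(10\sqrt{\kappa L\ln L}\right). \tag{12}$$

*In particular, $\mathcal R/\mathcal R_0=(p_\perp^JR/m_b)^{1+o(1)}$.*

*Proof of the lower bound on $\mathcal R$.* The main step is a bound on the Bhattacharyya overlap [17] of quark and gluon trees,

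$$H(\ell)=\int\sqrt{dP_q^\ell\,dP_g^\ell}\;\le\;C\,h(\ell),\qquad h(\ell)=e^{-\ell/2}(\ell+\sigma_0)^{1/3}. \tag{13}$$

Fix a scale $\ell_*$. For $\ell>\ell_*$, decompose both distributions according to their first branching above $\ell_*$, if there is one. At that branching each density is a sum of two flavour channels, so their product has four terms. The square root of the sum is at most the sum of the square roots.

In each of the four terms, one daughter has the same flavour in both trees and integrates to one. The other daughter has different flavours and gives a factor $H$. Hence

$$H(\ell)\le S(\ell,\ell_*)H(\ell_*)+\int_{\ell_*}^\ell d\ell'\,S(\ell,\ell')\int d\mu_{\ell'}\left[F\,H(\ell')+G\,H(\ell'+\ln z)\right], \tag{14}$$

where $S(\ell,\ell')=\exp[-\frac12\int_{\ell'}^\ell(\Gamma_q+\Gamma_g)]$ and

$$F=\sqrt{K_{qq}K_{gg}}+\sqrt{K_{qg}K_{gq}},\qquad G=\sqrt{K_{qq}K_{gq}}+\sqrt{K_{qg}K_{gg}}.$$

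By Eqs. (3) and (4), the net damping rate along the harder line satisfies

$$\gamma\equiv\frac{\Gamma_q+\Gamma_g}2-\int F\,d\mu_\ell=\frac12\int d\mu_\ell\left[\left(\sqrt{K_{gg}}-\sqrt{K_{qq}}\right)^2+\left(\sqrt{K_{gq}}-\sqrt{K_{qg}}\right)^2\right]\ge\frac\nu8.$$

Equation (3) also gives $G\le9/\sqrt z$. With $\sigma=\ell+\ln z$,

$$\int d\mu_\ell\,G\,h(\ell+\ln z)\le9c_0\,e^{-\ell/2}\int_0^\ell\frac{d\sigma}{(\sigma+\sigma_0)^{2/3}}\le27c_0\,h(\ell).$$

Since $h'\ge-h/2$, it follows that

$$h'+\gamma h-\int d\mu_\ell\,G\,h(\ell+\ln z)\ge\left(\frac{\nu(\ell)}8-\frac12-27c_0\right)h.$$

The function $\nu$ grows without bound, so $\ell_*$ can be chosen to make the right-hand side positive for $\ell\ge\ell_*$. Integrating this inequality shows that $h$ obeys Eq. (14) with the inequality reversed.

Because $H\le1$, there is a $C$ with $H\le Ch$ on $[0,\ell_*]$. Let $m(\ell)$ be the supremum of $\max(H-Ch,0)$ on $[0,\ell]$. Subtracting the two integral inequalities gives $m(\ell)\le\text{const}\cdot\int_{\ell_*}^\ell m$ on any bounded interval. Grönwall's inequality yields $m=0$, which proves Eq. (13).

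The two samples are conditioned quark and gluon jets, so $P_1\le e^VP_q^L$ and $P_2\le P_g^L/Z$. Equations (5) and (13) give

$$\left(E_1\sqrt\Lambda\right)^2\le\frac{e^V}{Z}H(L)^2\le C\,e^{-L}L^{0.94}.$$

Let $T$ be the cut on $\Lambda$ with threshold $\lambda$. If $\lambda=0$, then $\epsilon_2=0$. Otherwise,

$$\epsilon_2=E_1[T\Lambda]\le\sqrt\lambda\,E_1[T\sqrt\Lambda],\qquad1-\epsilon_1\le\frac{E_1[(1-T)\sqrt\Lambda]}{\sqrt\lambda}.$$

Multiplying these gives $\epsilon_2(1-\epsilon_1)\le\frac14(E_1\sqrt\Lambda)^2$. Thus $\epsilon_2\le Le^{-L}$ for large $L$. ∎

*Proof of the upper bounds.* For any tagger and any $\lambda>0$,

$$\epsilon_2=E_1[T\Lambda]\ge\lambda\left[\epsilon_1-P_1(\Lambda<\lambda)\right].$$

So $P_1(\Lambda<\lambda)\le\epsilon_1/2$ implies $\mathcal R\le2/(\epsilon_1\lambda)$. The same implication holds for $\Lambda_0$ and $\mathcal R_0$.

All terms in $M_{gq}$ are positive. Keep only the history whose single flavour change is at branching $k$. Equations (3)–(5) and $Z\le1$ then give

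$$\Lambda\ge\tfrac12\,z_k\,\rho_k\,\exp\left[-V-8\nu(L)(L-\ell_k)\right]. \tag{15}$$

The same bound holds for $\Lambda_0$ with $\rho_k=1$.

Under $P_1$ the primary branchings form a Poisson process. Its density in $(\ell,\ln z)$ is $zK_{qq}\bar\alpha(\sigma)\ge\bar\alpha(\sigma)$. A region with mean occupancy at least $\kappa$ is empty with probability at most $\epsilon_1/2$. It remains to choose such a region for each tagger.

For $\Lambda$, take $0<\sigma<\ln2$ and $L-\ell<t_0$, with $t_0=\kappa/[\bar\alpha(\ln2)\ln2]$. A side tree in this region cannot branch, so $\rho_k=1$. Also $z_k\ge e^{-L}$. Equation (15) allows the choice

$$\lambda=\tfrac12\exp[-L-V-8t_0\nu(L)].$$

Both $V$ and $\nu(L)$ are $O(\ln L)$, which gives the upper bound on $\mathcal R$.

For $\Lambda_0$ the side tree plays no role, so much harder branchings can be used. Set

$$u=\sqrt{\kappa\,\nu(L)/\bar\alpha(L)}=(1+o(1))\sqrt{\kappa L\ln L},$$

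and take $\frac12e^{-u}<z<\frac12$ and $L-\ell<u/\nu(L)$. For large $L$ this region lies above the cutoff. Its mean occupancy is at least $\bar\alpha(L)u^2/\nu(L)=\kappa$. Equation (15) allows $\lambda=\frac14e^{-V-9u}$, so $\mathcal R_0\le(8/\epsilon_1)\,e^{V+9u}$. This implies the bound in Eq. (12). ∎

The proof identifies a background that no tagger of the radiation pattern can remove. It consists of splittings near the edge of the jet in which the untagged quark is too soft to radiate. Because $g\to b\bar b$ has no soft singularity, such splittings are suppressed by $m_b/(p_\perp^JR)$. Conventional taggers also fail on much harder untagged quarks, which they cannot tell from gluons.

## V. SUMMARY

The separation of $b$-jets from gluon-initiated $b\bar b$-jets with one tagged hadron has been solved within an angular-ordered cascade. The discriminators of Ref. [2] and all taggers on the primary Lund plane share the ceiling $\mathcal R_0$. The discriminator of Eq. (8) passes this ceiling by using the reduced radiation of the untagged quark, and no other function of the tree does better. Its gain at large rejection is $\exp(0.255\,\alpha_sL^2/\pi)$ in the double-logarithmic limit. At asymptotic momenta the gain is $(p_\perp^JR/m_b)^{1+o(1)}$.

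The linear law is established only far beyond collider energies, because its proof needs a large $\nu\propto\ln\ln p_\perp^J$. For the LHC, Eq. (9) is the relevant estimate.

The cascade omits radiation and splittings below $m_b$, hadronisation, the decay tracks of the second hadron and clustering effects. It also omits $b\bar b$ pairs inside light-quark jets. No hadron-level gain is therefore claimed, either over Ref. [2] or over networks that use lifetime information. Determining it requires a simulation of Eq. (8), or of its simpler limit, Eq. (10).
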